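# Four rectangles per cuff: a short proof of the Basmajian–Hakobyan–Šarić parabolicity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian, Hakobyan and Šarić gave a sufficient condition, in terms of Fenchel–Nielsen lengths and twists, for a hyperbolic surface of arbitrary topological type to be parabolic. We give a short proof in which their estimates for nonstandard collars are replaced by the area of a Euclidean rectangle. The proof also removes their topological hypothesis. If twists are measured between the longer seams, it removes their geometric hypotheses as well.

## 1. Introduction

A Riemann surface is *parabolic* if it has no Green's function.

Throughout, $X$ is a connected oriented hyperbolic surface without boundary, exhausted by finite-area geodesic subsurfaces $X_n$ with $X_n\subset\operatorname{int}X_{n+1}$. Each $X_n$ is compact apart from finitely many cusps, and is bounded by a nonempty finite set $\partial_0X_n$ of simple closed geodesics. We do not assume that $X$ is complete, so surfaces glued from pairs of pants are allowed.

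Fix a geodesic pants decomposition whose cuffs include all the curves of all the sets $\partial_0X_n$. In a pair of pants with cuff $\alpha$, two *seams* start from $\alpha$. These are the simple orthogeodesics to the other two boundary components; a seam running into a cusp has infinite length. Their feet are antipodal on $\alpha$ [Bu, §3.1].

For each $\alpha\in\partial_0X_n$, choose one seam on each side of $\alpha$. The *twist* $t(\alpha)\in(-\frac12,\frac12]$ is the signed distance along $\alpha$ between the feet of the chosen seams, divided by the length $\ell(\alpha)$.

**Theorem 1.** *Assume one of the following:*

* **(a)** *the lengths of the chosen seams are bounded below by a positive constant;*
* **(b)** *each chosen seam is at least as long as the other seam on the same side of its cuff.*

*Then $X$ is parabolic provided that*
$$
\sum_{n=1}^{\infty}\ \frac{1}{\sum_{\alpha\in\partial_0X_n}e^{(1-|t(\alpha)|)\ell(\alpha)/2}}=\infty. \tag{1}
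$$

Seams can always be chosen as in (b), and $e^{(1-|t|)\ell/2}\le e^{\ell/2}$. So the twist-free criterion needs no extra hypothesis.

**Corollary 2.** *If $\sum_n\big(\sum_{\alpha\in\partial_0X_n}e^{\ell(\alpha)/2}\big)^{-1}=\infty$, then $X$ is parabolic.*

### Previous results

The collar lemma and Maskit's computation [Ma] give a criterion of this kind with weight $\ell e^{\ell/2}$. The weights $e^{\ell/2}$ and $e^{(1-|t|)\ell/2}$ are due to Basmajian, Hakobyan and Šarić [BHS], who proved the following.

* Their main theorem [BHS, Theorems 1.2 and 8.5] is Theorem 1(a), under the additional assumption that no component of $X_{n+1}\setminus X_n$ is a pair of pants.
* They treat tight flute surfaces separately [BHS, Theorems 1.4 and 9.1]. This is also a case of Theorem 1(a), with all chosen seams infinite.
* They prove Corollary 2 assuming lower bounds on the lengths of seams and cuffs [BHS, Theorem 1.1]. Without those bounds they use the larger weight $\max\{e^{\ell/2}/\ell(\gamma),\,e^{\ell/2},\,1/\ell\}$, where $\gamma$ is a seam [BHS, Theorem 8.3].

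They also show, by exhibiting escaping paths of finite length, that (1) is necessary for zero-twist flutes and for half-twist flutes with concave lengths. We do not repeat those independent, elementary converses.

Later work includes a characterization of parabolicity by quadratic differentials [Š], sharper results for twists in $\{0,\frac12\}$ [PŠ, HPŠ], and a characterization by random walks when the cuff lengths are bounded [BDŠ]. I know of no proof of the general criterion other than the original one.

### What is new

The main contribution is the proof. The argument of [BHS, §§4–8] develops modulus estimates for degenerating domains between graphs and transfers them to annuli. It then verifies their hypotheses for explicitly parametrized "nonstandard collars", estimates the resulting integrals, and arranges for the collars to be disjoint.

We keep the geometric insight of [BHS] that there is extra room near the foot of a long seam, but we need none of those steps. Each cuff is covered by at most four Euclidean rectangles in the upper half-plane. Their projections to $X$ need not be embedded or disjoint. The complete proof of Theorem 1(a) is in §§2–3 and uses no result of [BHS].

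Theorem 1(b), the unconditional Corollary 2, and the removal of the topological assumption appear to be new. Part (b) takes one further observation, given in §4.

### Classical background

The *modulus* of a family of paths is the infimum of $\int_X\rho^2\,dA$ over Borel functions $\rho\ge0$ with $\int_\sigma\rho\,ds\ge1$ for every rectifiable path $\sigma$ in the family. Here $ds$ and $dA$ are hyperbolic. Modulus is conformally invariant and subadditive. We use the following standard test [AS, Chapter IV].

**Modular test.** *Let $D\subset X$ be a closed coordinate disc. Suppose that for every $\varepsilon>0$ there is a compact, smoothly bounded subsurface $K$, with $D\subset\operatorname{int}K$, such that the paths from $D$ to $\partial K$ have modulus less than $\varepsilon$. Then $X$ is parabolic.*

Every compact path in $X$ lies in some $X_n$, so it is homotopic with fixed endpoints to a geodesic segment. Hence the universal cover of $X$ is a convex open subset of the upper half-plane $\mathbb H$. It is all of $\mathbb H$ when $X$ is complete.

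## 2. A criterion without pants

Let $B=\bigcup_n\partial X_n$ and fix $a\in(0,\infty]$. Call a point $p\in B$ *$a$-clear* if, on at least one side, the unit-speed geodesic leaving $p$ perpendicularly to $B$ does not meet $B$ at any time in $(0,a)$.

**Theorem 3.** *Cut each $\partial X_n$ into arcs at finitely many $a$-clear points, at least one on each component. Put*
$$
M_n=\sum_J e^{\ell(J)/2},
$$
*where $J$ runs over the arcs of $\partial X_n$. If $\sum_n1/M_n=\infty$, then $X$ is parabolic.*

**Proof of Theorem 1(a) from Theorem 3.** Let $a>0$ be a lower bound for the lengths of the chosen seams. The interior of a seam misses $B$, so the two chosen feet on $\alpha$ are $a$-clear. They cut $\alpha$ into at most two arcs, each of length at most $(1-|t(\alpha)|)\ell(\alpha)$. Hence
$$
M_n\le2\sum_{\alpha\in\partial_0X_n}e^{(1-|t(\alpha)|)\ell(\alpha)/2},
$$
and (1) gives $\sum_n1/M_n=\infty$. ∎

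## 3. Proof of Theorem 3

Put $c=\tanh a\in(0,1]$ and $r=c/3$. The geodesic leaving the imaginary axis perpendicularly at $i$, towards the right, is $\tau\mapsto\tanh\tau+i/\cosh\tau$. For $0<\tau<a$ it traces the arc
$$
C=\{z\in\mathbb H:\ |z|=1,\ 0<\operatorname{Re}z<c\}.
$$

### Step 1. A clear point leaves a strip of fixed Euclidean width

*If a complete geodesic $L\subset\{\operatorname{Re}z>0\}$ misses $C$, then*
$$
|z-iy|\ge r\qquad\text{for all }z\in L\text{ and }y\ge1. \tag{2}
$$

Indeed, $L$ is a vertical line or a semicircle $|z|^2+uv=(u+v)\operatorname{Re}z$ with $0\le u<v$. In either case it has an equation
$$
\operatorname{Re}z=\lambda|z|^2+\mu,\qquad \lambda,\mu\ge0,\quad\lambda+\mu>0.
$$
We must have $\lambda+\mu\ge c$, since otherwise $L$ would contain the point of $C$ with real part $\lambda+\mu$.

Suppose $z\in L$ and $|z-iy|<r$ with $y\ge1$. Then $|z|>\frac23$, so $\operatorname{Re}z\ge\frac49(\lambda+\mu)\ge\frac49c>r$. This contradicts $\operatorname{Re}z\le|z-iy|$ and proves (2).

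### Step 2. One rectangle for each half-arc

*For each $n\ge2$ there is a Borel function $\rho_n\ge0$ on $X$ such that*
$$
\int_X\rho_n^2\,dA\le\frac{4M_n}{r}
\qquad\text{and}\qquad
\int_\sigma\rho_n\,ds\ge1 \tag{3}
$$
*for every rectifiable path $\sigma$ from $\partial X_{n-1}$ to $\partial X_{n+1}$.*

Bisect every arc $J$ of $\partial X_n$. Each half $I$ starts at an $a$-clear point $p$. After moving the universal cover by an isometry of $\mathbb H$, possibly reversing orientation, we obtain a covering map $\pi_I$ such that:

* $\pi_I(i)=p$, and the segment $[i,ie^{\ell(I)}]$ is a lift of $I$;
* the clear side of $p$ is on the right, so that $\pi_I(C)$ misses $B$.

Surround this segment by the Euclidean rectangle
$$
Q_I=\{z:\ |\operatorname{Re}z|\le r,\ \ 1-r\le\operatorname{Im}z\le e^{\ell(I)}+r\}.
$$
Its Euclidean area is $2r(e^{\ell(I)}-1+2r)\le2re^{\ell(I)}$. Give $Q_I$ the metric $|dz|/r=(\operatorname{Im}z/r)\,ds$, and push all these metrics down to $X$ in the usual way:
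$$
\rho_n(x)^2=\sum_I\ \sum_{z\in Q_I\cap\pi_I^{-1}(x)}\Big(\frac{\operatorname{Im}z}{r}\Big)^2.
$$

*Area.* Each $\pi_I$ is a local isometry, so change of variables gives
$$
\int_X\rho_n^2\,dA\le\sum_I\frac{2re^{\ell(I)}}{r^2}=\frac{4M_n}{r}.
$$

*Length.* Let $\tilde\sigma$ be a lift of $\sigma$. The geodesic segment joining its endpoints projects to a path from $\operatorname{int}X_n$ to $X\setminus X_n$. The segment therefore meets a complete geodesic $A$ covering a component of $\partial X_n$. Its endpoints are not on $A$, so they lie on opposite sides of $A$.

Thus $\tilde\sigma$ meets $A$, at a point lying in a lift of some half-arc $I$. Using the covering $\pi_I$ and applying a deck transformation, we may assume that $A$ is the imaginary axis and that $\tilde\sigma$ passes through a point $iy$ with $1\le y\le e^{\ell(I)}$.

One endpoint of $\tilde\sigma$ lies to the right of $A$, on a geodesic $L$ covering a component of $\partial X_{n-1}$ or $\partial X_{n+1}$. This geodesic misses both $A$ and $C$. By (2), that endpoint is at Euclidean distance at least $r$ from $iy$. The disc $|z-iy|\le r$ lies in $Q_I$, so
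$$
\int_\sigma\rho_n\,ds\ \ge\ \int_{\tilde\sigma}\mathbf 1_{Q_I}\frac{|dz|}{r}\ \ge\ 1.
$$
This proves (3).

### Step 3. Adding the levels

This is the classical serial rule. Put
$$
W_n=\operatorname{int}X_{n+1}\setminus X_{n-1},\qquad
S_N=\sum_{n=2}^N\frac1{M_n},\qquad
\rho=\frac1{S_N}\sum_{n=2}^N\frac{\mathbf 1_{W_n}\,\rho_n}{M_n}.
$$
Fix a closed coordinate disc $D\subset\operatorname{int}X_1$. For each $2\le n\le N$, a path from $D$ to $\partial X_{N+1}$ contains a subpath from $\partial X_{n-1}$ to $\partial X_{n+1}$ with interior in $W_n$. By (3), the whole path has $\rho$-length at least $1$. Each point lies in at most two of the sets $W_n$, so
$$
\int_X\rho^2\,dA\le\frac{2}{S_N^2}\sum_{n=2}^N\frac{4M_n}{rM_n^2}=\frac{8}{rS_N}.
$$
Since $S_N\to\infty$, given $\varepsilon>0$ we can fix $N$ so that the paths from $D$ to $\partial X_{N+1}$ have modulus less than $\varepsilon/2$.

Finally, $X_{N+1}$ has finitely many cusps. Give them disjoint conformal neighbourhoods $\{0<|\zeta|\le1\}$ in $\operatorname{int}X_{N+1}\setminus D$. Remove $\{0<|\zeta|<\delta\}$ from each to obtain a compact subsurface $K$. The paths from $D$ to any one new boundary circle cross the annulus $\delta<|\zeta|<1$, so they have modulus at most $2\pi/\log(1/\delta)$.

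For small $\delta$, the paths from $D$ to $\partial K$ therefore have modulus less than $\varepsilon$. By the modular test, $X$ is parabolic. ∎

This completes the proof of Theorem 1(a), and hence of the main theorem of [BHS].

## 4. Removing the lower bound on the seams

We use the fact that distinct boundary lines of the universal cover of a pair of pants cast non-overlapping shadows on a given boundary line. The same fact underlies Basmajian's identity [Ba].

**Lemma 4.** *Let $P$ be a pair of pants of the decomposition with a cuff $\alpha\subset B$ of length $\ell$. Let $\gamma,\gamma'$ be the seams from $\alpha$ in $P$, with $\ell(\gamma)\ge\ell(\gamma')$. Then the foot of $\gamma$ lies on a closed arc of $\alpha$, possibly a single point, that has length at most $\ell/2$ and has $\infty$-clear endpoints.*

**Proof.** If $\gamma$ is infinite, its foot is itself $\infty$-clear. Otherwise both seams are finite.

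Realize the universal cover $\tilde P$ as a convex subset of $\{\operatorname{Re}z\ge0\}$, with the imaginary axis covering $\alpha$ and with lifts of $\gamma$ and $\gamma'$ starting at $i$ and $ie^{\ell/2}$. These lifts end perpendicularly on two distinct boundary lines of $\tilde P$. The endpoints of these lines are $e^{\pm h}$ and $e^{\ell/2\pm h'}$, where $h,h'>0$ satisfy
$$
\cosh h=\coth\ell(\gamma),\qquad\cosh h'=\coth\ell(\gamma').
$$
In particular $h\le h'$. The half-discs under the two lines are distinct components of $\mathbb H\setminus\tilde P$, so they are disjoint and $h+h'\le\ell/2$. Hence $2h\le\ell/2$.

The perpendicular rays from $ie^{\pm h}$ end at $e^{\pm h}$, which are ideal points of $\tilde P$. By convexity, the open rays lie in the interior of $\tilde P$. So the projection of $[ie^{-h},ie^{h}]$ is the required arc. ∎

**Proof of Theorem 1(b).** Write $\ell=\ell(\alpha)$ and $t=t(\alpha)$. Apply Lemma 4 on both sides of $\alpha$, and cut $\alpha$ at the endpoints of the two arcs it provides. This gives at most four arcs $J$.

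If $J$ contains a chosen foot in its interior, then $J$ lies in the corresponding arc of Lemma 4, so $\ell(J)\le\ell/2\le(1-|t|)\ell$. Otherwise $J$ lies in one of the arcs into which the two chosen feet cut $\alpha$, and again $\ell(J)\le(1-|t|)\ell$. Hence
$$
M_n\le4\sum_{\alpha\in\partial_0X_n}e^{(1-|t(\alpha)|)\ell(\alpha)/2},
$$
and Theorem 3 applies with $a=\infty$. ∎

## 5. Two remarks

**Some condition on the seams is needed in Theorem 1.** The zero-twist tight flute with cuff lengths $\ell_n=3\log(n+1)$ is not parabolic [BHS, Theorem 1.5]. Now measure its twists using the infinite seam on the inner side of each cuff and the finite seam on the outer side. Every twist becomes $\frac12$, and the series (1) becomes $\sum(n+1)^{-3/4}=\infty$.

**Completeness follows.** If $X$ were incomplete, its universal cover would omit a half-plane of $\mathbb H$. Then $X$ would be a subdomain of $\mathbb H/\pi_1(X)$ whose complement has interior, and so it would have a Green's function. Each of the criteria above therefore also implies that the hyperbolic metric of $X$ is complete.
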